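# A short proof of the stochastic representation formulae for Heston boundary value and obstacle problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feehan and Pop obtained Feynman–Kac formulae for elliptic and parabolic boundary value and obstacle problems for the degenerate Heston operator. We derive the formulae for all four problems from one short argument. An explicit supermartingale provides an integrable majorant on any time horizon, after which Itô's formula and dominated convergence suffice. Existence follows from interior Schauder theory and three explicit barriers. When the degenerate boundary is accessible but carries no data, we show that the formulae need a condition on the corners of the domain, and that it holds if there are at most countably many corners.

## 1. Introduction

The Feynman–Kac formula [Ka] expresses the solution of a second-order equation as an average over the paths of a diffusion. For a strictly elliptic operator on a bounded domain, one applies Itô's formula in the interior and passes to the boundary by bounded convergence [KS, §5.7]. Feehan and Pop [FP] obtained the formula for the Heston operator, which is degenerate and has unbounded coefficients, with data of exponential growth. We show that the classical short proof extends to their setting, because the discounted growth bound has an integrable supremum along the process.

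Let $\mathscr O$ be a possibly unbounded domain in $\mathbb H:=\mathbb R\times(0,\infty)$. Put $I:=(0,T)$ and $Q:=I\times\mathscr O$. We consider the *boundary value problem*
$$\mathcal Au=f\quad\text{on }Q, \tag{1.1}$$
and the *obstacle problem*
$$\min\{\mathcal Au-f,\ u-\psi\}=0\quad\text{on }Q. \tag{1.2}$$
Here $\mathcal A:=-\partial_t-L+r$, and $L$ is the Heston generator [He],
$$Lv:=\frac y2\left(v_{xx}+2\rho\sigma v_{xy}+\sigma^2v_{yy}\right)+\left(r-q-\frac y2\right)v_x+\kappa(\vartheta-y)v_y .$$
The *elliptic* problems are included as the case $T=\infty$. In that case we take $I:=\mathbb R$, and all data and solutions are independent of $t$.

### 1.1. Applications

Problems (1.1) and (1.2) describe European and American options on an asset with price $e^x$ and variance $y$. A call payoff grows like $e^x$, the borderline rate allowed below when $T<\infty$. Barrier options lead to the domains $(x_0,x_1)\times(0,\infty)$, which have at most two corners.

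### 1.2. Summary of main results

**Assumption 1.1** (Coefficients). We have $\sigma\ne0$, $|\rho|<1$, $\kappa,\vartheta>0$ and $q,r\in\mathbb R$. We write $\mu:=2\kappa/\sigma^2$ and $\beta:=\mu\vartheta$.

Let $W$ be a planar Brownian motion for a filtration satisfying the usual conditions. Let $Z=(X,Y)$ be the unique strong solution [YW] of
$$
\begin{aligned}
dX&=(r-q-Y/2)\,ds+\sqrt{Y^+}\,dW_1,\\
dY&=\kappa(\vartheta-Y)\,ds+\sigma\sqrt{Y^+}\,\big(\rho\,dW_1+\sqrt{1-\rho^2}\,dW_2\big),
\end{aligned}
$$
with $Z(t)=z\in\bar{\mathbb H}$. Since $Y$ would be increasing on any interval where it is negative, we have $Y\ge0$.

**Hypothesis 1.2** (Growth condition). A function $v$ obeys the growth condition if
$$|v|\le Cw,\qquad w(x,y):=1+e^{M_1y}+e^{M_2x}, \tag{1.3}$$
where $0\le M_1<\mu$ and $0\le M_2\le1$. When $T=\infty$, we also require $r>0$, $q\ge0$, $M_1<r/(\kappa\vartheta)$ and $M_2<1$.

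Set $\lambda:=\max\{\kappa\vartheta M_1,\ (r-q)M_2\}$. Then $\lambda\ge0$, and $\lambda<r$ when $T=\infty$.

The boundary $\partial\mathscr O$ is the disjoint union of its non-degenerate part, its degenerate part and its set of *corners*,
$$\Gamma_1:=\partial\mathscr O\cap\mathbb H,\qquad \Gamma_0:=\partial\mathscr O\setminus\bar\Gamma_1,\qquad \Sigma:=\bar\Gamma_1\cap\partial\mathbb H .$$
A small half-disc centered on $\Gamma_0$ meets $\mathscr O$ and misses $\Gamma_1$, so it lies in $\mathscr O$. Hence $\mathscr O\cup\Gamma_0$ is relatively open in $\bar{\mathbb H}$.

Three kinds of boundary condition occur in [FP]. Each is described by a set $\mathscr D$ in which the process runs and a set $\Gamma$ which carries the data.

| Case | Parameter | $\mathscr D$ | $\Gamma$ |
|---|---|---|---|
| I | $\beta\ge1$ | $\mathscr O$ | $\Gamma_1$ |
| II | $\beta<1$ | $\mathscr O$ | $\partial\mathscr O$ |
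| III | $\beta<1$ | $\mathscr O\cup\Gamma_0$ | $\Gamma_1$ |

The boundary condition is
$$u=g\quad\text{on }\eth Q:=(I\times\Gamma)\cup\big(\{T\}\times(\mathscr O\cup\Gamma)\big), \tag{1.4}$$
where the second set is omitted if $T=\infty$. We define
$$\tau:=T\wedge\inf\{s\ge t: Z(s)\notin\mathscr D\},\qquad \hat v(s):=e^{-r(s-t)}v(s,Z(s)),\qquad \hat v(\infty):=0 .$$

#### 1.2.1. Uniqueness of solutions to boundary value and obstacle problems

**Hypothesis 1.3** (Corner condition, for Case III only). From every starting point in $\mathscr O$, the process $Z$ almost surely does not reach $\Sigma$ before $\Gamma_1$.

This holds whenever $\Sigma$ is at most countable, by Lemma 2.2 (2).

**Definition 1.4** (Admissible functions). A function $u$ is *admissible* if it is continuous on $(I\times\mathscr D)\cup\eth Q$, belongs to $C^{1,2}(Q)$ and obeys (1.3). In Case III we also require
$$\sup_{K\cap Q}\big(|u_t|+|Du|+y|D^2u|\big)<\infty\quad\text{for every compact }K\subset I\times\mathscr D. \tag{1.5}$$

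In Case III, the data $f$ and $\psi$ are not given on $I\times\Gamma_0$. There we set $f=0$ and let $\psi$ be any Borel function with $\psi\le u$. For example, one may take $\psi=-\infty$, which forbids stopping on $\Gamma_0$, or the continuous extension of $\psi$ if it exists.

**Theorem 1.5** (Uniqueness and stochastic representation). *Let $0<T\le\infty$, let $f\in C(Q)$ obey (1.3), and let $u$ be admissible and satisfy (1.4). In Case III, assume Hypothesis 1.3. Then the following hold for all $(t,z)\in Q\cup\eth Q$.*

1. *If $u$ solves (1.1), then $u(t,z)=u^*(t,z)$, where*
$$u^*(t,z):=\mathbb E\Big[\hat g(\tau)+\int_t^\tau\hat f(s)\,ds\Big]. \tag{1.6}$$

2. *If $\psi\in C(Q)$ and $u$ solves (1.2), then $u(t,z)=\sup_\theta J(\theta)$, where $\theta$ ranges over stopping times with values in $[t,T]$ and*
$$J(\theta):=\mathbb E\Big[\hat g(\tau)1_{\{\tau\le\theta\}}+\hat\psi(\theta)1_{\{\theta<\tau\}}+\int_t^{\theta\wedge\tau}\hat f(s)\,ds\Big].$$

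**Remark 1.6** (Comparison with the statements of Feehan and Pop). Cases I and II contain [FP, Theorems 1.3, 1.12, 1.16 and 1.27] in full. The growth conditions imposed there on $\psi$ and on $(r-L)u$ are not needed.

Case III gives [FP, Theorems 1.5, 1.13, 1.18 and 1.28] under Hypothesis 1.3. Those theorems use the exit time $\nu_{\mathscr O}$ from $\mathscr O\cup\Gamma_0\cup\Sigma$, and the hypothesis implies $\nu_{\mathscr O}\wedge T=\tau$. It is not stated in [FP], but it enters when the exit times from their approximating subdomains are taken to converge to $\nu_{\mathscr O}$, with exit point on $\Gamma_1$. Appendix B shows that these four statements are false for arbitrary domains.

#### 1.2.2. Existence of solutions to boundary value problems

**Theorem 1.7** (Existence with continuous boundary data). *In Case I or II, let $0<T\le\infty$ and suppose that $\Gamma_1$ satisfies the exterior sphere condition. Let $f\in C^\alpha_{\rm loc}(Q)$ and $g\in C(\eth Q)$ obey (1.3). Then $u^*$ is an admissible solution of (1.1), (1.4), and $u^*\in C^{2+\alpha}_{\rm loc}(Q)$.*

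Write $\eth^1Q$ for the set in (1.4) formed with $\Gamma=\Gamma_1$.

**Corollary 1.8** (Existence with $C^{2+\alpha}$ boundary data). *Suppose in addition that $\Gamma_1$ is of class $C^{2+\alpha}$, that $f\in C^\alpha_{\rm loc}(Q\cup\eth^1Q)$ and that $g\in C^{2+\alpha}_{\rm loc}(Q\cup\eth^1Q)$. If $T<\infty$, suppose that $\mathcal Ag=f$ on $\{T\}\times\Gamma_1$. Then $u^*\in C^{2+\alpha}_{\rm loc}(Q\cup\eth^1Q)$. In Case II, if $g$ is continuous on $\bar Q$, then so is $u^*$.*

These results contain [FP, Theorems 1.8, 1.9, 1.22 and 1.23]. The last of these omits the Hölder condition on $f$, but its conclusion forces that condition.

### 1.3. Survey of previous results

#### 1.3.1. Stochastic representations and uniqueness

The closest work is [FP]. Our proof simplifies it in four ways.

- The moment bound [FP, Lemma 2.14] is proved by a time change and restricts the horizon, so the obstacle problem needs a dynamic programming induction over short time intervals [FP, §6]. We let the exponent depend on the horizon. The choice (2.3) then replaces both arguments.
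- One majorant replaces the separate uniform integrability arguments for the four problems.
- Explicit test functions replace local times, scale functions and speed measures [FP, Lemmas 2.9 and 2.10].
- Barriers replace the probabilistic proofs of boundary continuity [FP, §3 and Appendix B]. The Markov property is never used.

Feehan, Gong and Song [FGS] extend the formulae to more general diffusions. Ekström and Tysk [ET] and Bayraktar, Kardaras and Xing [BKX] study terminal value problems on the whole state space. Lombardo [Lo] gives a short uniqueness proof on the whole half-plane for solutions of polynomial growth in $(x,y)$. Feehan [F1, F2] obtains uniqueness with partial boundary data from maximum principles.

#### 1.3.2. Sources of the methods

We use no result of [FP], but we keep three of its ideas: the supermartingales with constant exponents, the shift $y\mapsto y+\varepsilon$, and exhaustion by smooth subdomains.

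Exponential-affine functions and their Riccati equations are standard for this model [He]. Finiteness of some moment of $e^X$ of order $p>1$ on each horizon is known from Andersen and Piterbarg [AP]. Lamberton and Terenzi [LT, §4] use time-dependent exponents to prove uniform integrability of functionals of $Y$.

Parts (1) and (3) of Lemma 2.2 go back to Feller [Fe]. The test function in part (2) is modeled on that of Varadhan and Williams [VW] for reflected Brownian motion in a wedge. The barrier method is classical [GT, §6.3], [OR].

### 1.4. Outline of the article

Section 2 constructs the majorant and locates the exit point. Theorems 1.5 and 1.7 are proved in §3 and §4. Appendix A deduces Corollary 1.8 from non-degenerate regularity theory, and Appendix B gives the counterexample.

### 1.5. Notation and conventions

Statement numbers in [FP] refer to the arXiv version dated January 20, 2013. We fix $\alpha\in(0,1)$ and use the parabolic distance in Hölder norms. Functions in $C(E)$ are continuous on $E$ but need not be bounded. The constant $C$ may change from line to line.

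## 2. Properties of the Heston process

Let $z\in\mathbb H$. In the proofs of Lemmas 2.1 and 2.2 we translate time so that $t=0$. For $a\in\mathbb R$ and a $C^1$ function $b$ of time, put
$$S_{a,b}(s):=\exp\Big(aX(s)+b(s)Y(s)-a(r-q)s-\kappa\vartheta\int_0^sb\Big).$$
By Itô's formula, the drift of $S_{a,b}$ is $S_{a,b}\,Y\,\mathcal R(a,b)$, where
$$\mathcal R(a,b):=b'+\tfrac12a(a-1)+\rho\sigma ab+\tfrac12\sigma^2b(b-\mu).$$
On a time interval where $\mathcal R(a,b)\le0$, the process $S_{a,b}$ is a positive local supermartingale, and hence a supermartingale. The maximal inequality $\mathbb P(\sup S_{a,b}\ge\ell)\le S_{a,b}(0)/\ell$ then gives
$$\mathbb E\big[\sup S_{a,b}^{1/p}\big]<\infty\qquad\text{for every }p>1. \tag{2.1}$$

**Lemma 2.1** (An integrable majorant). *Under Hypothesis 1.2, the random variable*
$$G:=\sup_{t\le s<T}e^{-\lambda(s-t)}w(Z(s))$$
*is integrable. Moreover, every stopping time $\theta\ge t$ satisfies*
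$$\mathbb E\big[e^{-\lambda(\theta-t)}w(Z(\theta))1_{\{\theta<\infty\}}\big]\le w(z). \tag{2.2}$$

*Proof.* We have $\mathcal R(0,b)\le0$ for constant $b\in[0,\mu]$, and $\mathcal R(a,0)\le0$ for $a\in[0,1]$. Also
$$e^{-\lambda s}w(Z(s))\le1+S_{0,M_1}(s)+S_{M_2,0}(s),$$
so optional sampling and Fatou's lemma give (2.2).

Since $S_{0,M_1}=S_{0,pM_1}^{1/p}$ and $pM_1\le\mu$ for some $p>1$, the supremum of $S_{0,M_1}$ is integrable by (2.1). The same argument applies to $S_{M_2,0}$ if $M_2<1$.

If $M_2=1$, then $T<\infty$, and we take
$$K:=1+2|\sigma|+\sigma^2/2,\qquad b(s):=e^{-Ks},\qquad p:=1+e^{-KT}. \tag{2.3}$$
On $[0,T]$ we have $0<p-1\le b\le1$, so
$$\mathcal R(p,b)\le-Kb+(p-1)+2|\sigma|b+\tfrac12\sigma^2b=p-1-b\le0 .$$
Since $bY\ge0$, we have $S_{1,0}\le CS_{p,b}^{1/p}$ on $[0,T]$, and (2.1) applies again. ∎

The next lemma concerns the degenerate boundary. Parts (2) and (3) are needed only for Case III.

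**Lemma 2.2** (Behavior at $y=0$).

1. *If $\beta\ge1$, then almost surely $Z$ never reaches $\partial\mathbb H$.*
2. *For each $x_0\in\mathbb R$, almost surely $Z$ never reaches $(x_0,0)$.*
3. *For each $s>t$, we have $\mathbb P(Y(s)=0)=0$.*

*Proof.* Let $E\subset\partial\mathbb H$ be closed. Suppose that $h$ is smooth near $\bar{\mathbb H}\setminus E$, tends to $+\infty$ at $E$, and satisfies $Lh\le C$ on $\bar{\mathbb H}\setminus E$. We claim that $Z$ avoids $E$.

Stop $Z$ at time $s$, or when $|Z|$ reaches $R>|z|$, or when $h(Z)$ reaches $n>h(z)$, whichever comes first. We have $h\ge-C_R$ on $\bar{\mathbb H}\cap\{|\cdot|\le R\}$ for some $C_R\ge0$. By Itô's formula, the probability of stopping at level $n$ is at most $(h(z)+Cs+C_R)/n$. Letting $n\to\infty$, and then $R,s\to\infty$, proves the claim.

For (1), take $h=-\log y$. Then $Lh=\kappa+\sigma^2(1-\beta)/(2y)\le\kappa$.

For (2), let $c$ be the root of $1+2\rho\sigma c+\sigma^2c^2=0$ with $\operatorname{Im}c>0$. Put
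$$\zeta:=x-x_0+cy,\qquad m:=r-q+\kappa\vartheta c,\qquad h:=\operatorname{Im}(\bar m\log\zeta),$$
with $\arg\zeta\in(-\pi/2,3\pi/2)$. Since $\operatorname{Im}m>0$, we have $h\to+\infty$ as $\zeta\to0$. The second-order terms of $L\log\zeta$ cancel by the choice of $c$, so
$$Lh=|m|^2\operatorname{Im}\frac1\zeta-\operatorname{Im}\Big(\bar m\big(\tfrac12+\kappa c\big)\frac y\zeta\Big).$$
This is bounded above, because $\operatorname{Im}(1/\zeta)\le0$ and $|\zeta|\ge y\operatorname{Im}c$.

For (3), let $s'>s$ and put $b(v):=-\mu/(e^{\kappa(s'-v)}-1)$ for $0\le v\le s$. Then $\mathcal R(0,b)=0$, so
$$\mathbb P(Y(s)=0)\exp\Big(\kappa\vartheta\int_0^s|b|\Big)\le\mathbb E\,S_{0,b}(s)\le S_{0,b}(0)\le1 .$$
The integral diverges as $s'\downarrow s$. ∎

**Lemma 2.3** (Continuity and domination up to the exit time). *Let $(t,z)\in Q$, and assume Hypothesis 1.3 in Case III. Then $(\tau,Z(\tau))\in\eth Q$ almost surely on $\{\tau<\infty\}$. If $v\in C((I\times\mathscr D)\cup\eth Q)$ and $f\in C(Q)$ obey (1.3), then*
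$$N_v(s):=\hat v(s)+\int_t^s\hat f$$
*is almost surely continuous on $[t,\tau]$, even when $\tau=\infty$, and $|N_v|\le CG$ there.*

*Proof.* The first assertion follows from Lemma 2.2 (1) in Case I and from continuity of paths in Case II. In Case III it follows from Hypothesis 1.3, together with Lemma 2.2 (3) at $s=T$ if $T<\infty$. Thus $N_v$ is continuous at finite times. The remaining assertions follow from
$$|\hat v(s)|+|\hat f(s)|\le CG\,e^{(\lambda-r)(s-t)},$$
since either $T<\infty$ or $\lambda<r$. ∎

## 3. Uniqueness for the boundary value and obstacle problems

**Lemma 3.1** (Itô's formula on compact sets). *Let $u$ be admissible and $(t,z)\in Q$. Let $\eta\ge t$ be a stopping time such that $(s,Z(s))$ stays in a fixed compact set $K\subset I\times\mathscr D$ for $t\le s\le\eta$. Then, with $\mathcal Au:=0$ on $\{y=0\}$,*
$$u(t,z)=\mathbb E\Big[\hat u(\eta)+\int_t^\eta\widehat{\mathcal Au}(s)\,ds\Big].$$

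*Proof.* In Cases I and II we have $K\subset Q$. The identity is then Itô's formula, in which the stochastic integral has a bounded integrand.

In Case III, put $u^\varepsilon(s,x,y):=u(s,x,y+\varepsilon)$. Since $\mathscr D$ is relatively open in $\bar{\mathbb H}$, the upward translates of $K$ by small $\varepsilon>0$ lie in $Q$ and in one compact subset of $I\times\mathscr D$. Hence $u^\varepsilon$ is $C^{1,2}$ near $K$, and the identity holds for $u^\varepsilon$.

By (1.5) and $y\le y+\varepsilon$, the functions $\mathcal Au^\varepsilon$ are uniformly bounded on $K$. As $\varepsilon\downarrow0$, they converge to $\mathcal Au$ wherever $y>0$, while $u^\varepsilon\to u$ uniformly on $K$. By Lemma 2.2 (3) and Fubini's theorem, almost surely $Y(s)>0$ for almost every $s$. Bounded convergence completes the proof. ∎

*Proof of Theorem 1.5.* On $\eth Q$ we have $\tau=t$, and both assertions reduce to (1.4). Let $(t,z)\in Q$.

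Exhaust $I\times\mathscr D$ by increasing, relatively open sets which contain $(t,z)$ and have compact closure in $I\times\mathscr D$. The exit times $\tau_k$ of $(s,Z(s))$ from these sets increase to $\tau$. In both problems, $F:=\mathcal Au-f\ge0$. For any stopping time $\theta\ge t$, Lemma 3.1 gives
$$u(t,z)=\mathbb E\,N_u(\theta\wedge\tau_k)+\mathbb E\int_t^{\theta\wedge\tau_k}\hat F(s)\,ds .$$
By Lemmas 2.1 and 2.3, dominated convergence applies to the first term. Therefore
$$u(t,z)\ge\mathbb E\,N_u(\theta\wedge\tau),\quad\text{with equality if }\hat F=0\text{ on }[t,\theta\wedge\tau). \tag{3.1}$$
Lemma 2.3 also gives $\hat u(\tau)=\hat g(\tau)$.

**Step 1** (Boundary value problem). Here $F=0$, and (3.1) with $\theta=\tau$ gives $u=u^*$.

**Step 2** (Obstacle problem). Since $u\ge\psi$, (3.1) gives $u(t,z)\ge J(\theta)$ for every $\theta$.

For the reverse inequality, consider the sets $\{u=\psi,\ y\ge1/n\}$, which are relatively closed in $I\times\mathscr D$. Let $\theta_n$ be the minimum of $\tau$ and the entrance time of $(s,Z(s))$ into the $n$-th set. Then $\hat u(\theta_n)=\hat\psi(\theta_n)$ on $\{\theta_n<\tau\}$, so $J(\theta_n)=\mathbb E\,N_u(\theta_n)$.

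The $\theta_n$ decrease to a stopping time $\theta_\infty$. Before $\theta_\infty$, either $Y=0$ or $u>\psi$ along the path, and in both cases $\hat F=0$. By (3.1) and dominated convergence,
$$u(t,z)=\mathbb E\,N_u(\theta_\infty)=\lim_{n\to\infty}J(\theta_n). \qquad ∎$$

## 4. Existence for the boundary value problems

We use two classical facts about non-degenerate equations. Let $\mathscr O'$ be a bounded smooth domain with closure in $\mathbb H$. Let $Q'=I'\times\mathscr O'$, where $I'$ is a bounded open interval, or $I'=\mathbb R$ in the elliptic case. Let $f\in C^\alpha(\bar Q')$.

- **(S1)** For continuous data on the lateral and terminal boundary, $\mathcal Av=f$ has a solution $v\in C(\bar Q')\cap C^{2+\alpha}_{\rm loc}(Q')$ with those boundary values [GT, Theorem 6.13], [Fr, Chapter 3, Theorem 9].
- **(S2)** On each compact subset of $Q'$, the $C^{2+\alpha}$ norm of any such solution is at most $C(\sup|v|+\|f\|_{C^\alpha(\bar Q')})$, with $C$ independent of $v$ and $f$ [GT, Corollary 6.3], [Fr, Chapter 3, Theorem 5].

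*Proof of Theorem 1.7.*

**Step 1** (Interior regularity and growth). Apply Tietze's theorem to $g/w$ to extend $g$ continuously to $Q\cup\eth Q$, preserving (1.3). If $T=\infty$, take the extension independent of $t$.

Let $\mathscr O_k$ be bounded smooth domains increasing to $\mathscr O$, with $\bar{\mathscr O}_k\subset\mathscr O$. Put $Q_k:=(1/k,T-1/k)\times\mathscr O_k$, or $Q_k:=\mathbb R\times\mathscr O_k$ if $T=\infty$. By (S1), solve $\mathcal Au_k=f$ on $Q_k$ with data $g$.

Theorem 1.5, applied on $Q_k$, gives $u_k(t,z)=\mathbb E\,N_g(\tau_k)$, where $\tau_k$ is the exit time from $Q_k$. Since $\tau_k\uparrow\tau$, Lemmas 2.1 and 2.3 show that $u_k\to u^*$ pointwise on $Q$. By (2.2), $|u_k|\le Cw$ with $C$ independent of $k$, so $u^*$ obeys (1.3). By (S2) and the Arzelà–Ascoli theorem, $u^*\in C^{2+\alpha}_{\rm loc}(Q)$ and $\mathcal Au^*=f$.

**Step 2** (Barriers). Fix $\xi_0=(t_0,z_0)\in\eth Q$. We give a function $h$ which is continuous on $\bar Q$, smooth on $Q$, zero at $\xi_0$ and positive elsewhere on $\bar Q$, and which satisfies
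$$(\partial_t+L)h\le-1\quad\text{on }U\cap Q$$
for a small open ball $U$ about $\xi_0$.

- If $t_0=T$, take $h=|z-z_0|^2+K(T-t)$ with $K$ large.

- If $t_0<T$ and $z_0\in\Gamma_1$, choose a closed disc with center $z_1$ and radius $R$ which meets $\bar{\mathscr O}$ only at $z_0$. Since $L$ is elliptic at $z_0$, we have $Le^{-n|z-z_1|^2}>0$ there for large $n$. With $K$ large, take
$$h=K\big(e^{-nR^2}-e^{-n|z-z_1|^2}\big)+(t-t_0)^2 .$$

- If $t_0<T$ and $z_0=(x_0,0)$, then we are in Case II and $\gamma:=(1-\beta)/2\in(0,1)$. Take $h=y^\gamma+(x-x_0)^2+(t-t_0)^2$, and note that
$$Ly^\gamma=-\tfrac12\sigma^2\gamma^2y^{\gamma-1}-\kappa\gamma y^\gamma\to-\infty\quad\text{as }y\downarrow0 .$$

**Step 3** (Continuity at $\xi_0$). Shrink $U$ so that $\bar U\cap\bar Q\subset Q\cup\eth Q$. By Step 1, the functions $u_k-g(\xi_0)$ and $(\partial_t+L)u_k=ru_k-f$ are bounded in absolute value on $U\cap Q_k$ by a constant $C_0$ independent of $k$. Given $\varepsilon>0$, choose $M>C_0$ so that
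$$Mh\ge C_0\ \text{ on }\partial U\cap\bar Q,\qquad |g-g(\xi_0)|\le\varepsilon+Mh\ \text{ on }\bar U\cap\bar Q .$$

For large $k$, the ball $\bar U$ misses the initial face of $Q_k$, if there is one. The functions
$$v_\pm:=\pm\big(u_k-g(\xi_0)\big)-\varepsilon-Mh$$
are then non-positive on $\partial(U\cap Q_k)$. They satisfy $(\partial_t+L)v_\pm>0$ in $U\cap Q_k$, so they have no interior maximum. Hence $v_\pm\le0$.

Letting $k\to\infty$ gives $|u^*-g(\xi_0)|\le\varepsilon+Mh$ on $U\cap Q$. Since $u^*=g$ on $\eth Q$ and $\varepsilon$ is arbitrary, $u^*$ is continuous at $\xi_0$. ∎

## Appendix A. Regularity up to the non-degenerate boundary

We use the following classical results on a bounded $C^{2+\alpha}$ domain $\mathscr O'$ with closure in $\mathbb H$. We write $Q'=(t_1,T)\times\mathscr O'$.

- **(S3)** In the elliptic case, a solution in $C(\bar{\mathscr O}')\cap C^2(\mathscr O')$ with $C^\alpha(\bar{\mathscr O}')$ source is $C^{2+\alpha}$ up to any open boundary portion on which it has $C^{2+\alpha}$ data [GT, Lemma 6.18].
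- **(S4)** In the parabolic case, a $C^\alpha(\bar Q')$ source and $C^{2+\alpha}(\bar Q')$ data which satisfy the equation on $\{T\}\times\partial\mathscr O'$ give a solution in $C^{2+\alpha}(\bar Q')$. If the source vanishes and the data vanish for $z$ near $z_0$, then the $C^{2+\alpha}$ norm of the solution over a smaller neighborhood of $z_0$ is bounded by a constant times its supremum norm [LSU, Chapter IV, Theorems 5.2 and 10.1].

*Proof of Corollary 1.8.* The elliptic assertion follows from Theorem 1.7 and (S3). Let $T<\infty$, $t_1\in(0,T)$ and $z_0\in\mathscr O\cup\Gamma_1$.

Choose $\mathscr O'\subset\mathscr O$ as above, agreeing with $\mathscr O$ near $z_0$. Let $\chi(z)$ be smooth, equal to $1$ near $z_0$ and zero on $\partial\mathscr O'\setminus\Gamma_1$. By (S4), there is $v\in C^{2+\alpha}(\bar Q')$ with $\mathcal Av=\chi(f-\mathcal Ag)$ and zero data.

Now shrink $\mathscr O'$ so that $\chi=1$ on it. Then $u^*-g-v$ solves the homogeneous equation on $Q'$, is continuous on $\bar Q'$ and vanishes on $\bar Q'\cap\eth^1Q$. Its boundary values are therefore uniform limits of smooth functions which vanish near $t=T$ and for $z$ in a fixed neighborhood of $z_0$. The corresponding solutions converge uniformly to $u^*-g-v$ by the maximum principle. By (S4), they are bounded in $C^{2+\alpha}$ near $z_0$. This proves the first assertion.

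For continuity at $t=0$ in Case II, extend $g$ constantly to $t\le0$. Replace $f$ by $\chi_n(t)f$, where $\chi_n$ is smooth, takes values in $[0,1]$, vanishes for $t\le1/n$ and equals $1$ for $t\ge2/n$. By Theorem 1.7 on $(-1,T)$, the resulting functions (1.6) are continuous on $\bar Q$. By (2.2), they differ from $u^*$ by at most $Cw/n$. ∎

## Appendix B. The corner condition cannot be omitted

**Proposition B.1** (Failure of the representation for an irregular domain). *Let $\beta<1$, $r>0$, $q\ge0$ and $T=\infty$. There are a domain with $\Gamma_0\neq\varnothing$ and a bounded smooth function $u$ on $\mathbb H$, vanishing near $\Gamma_0$, with the following properties. The functions $f:=\mathcal Au$ and $g:=u|_{\Gamma_1}$ obey (1.3). For the process started at $z=(0,1)$ at time $0$, we have $Z(\nu_{\mathscr O})\in\Gamma_1$ almost surely on $\{\nu_{\mathscr O}<\infty\}$, but*
$$u(z)>\mathbb E\Big[\hat g(\nu_{\mathscr O})+\int_0^{\nu_{\mathscr O}}|\hat f(s)|\,ds\Big]. \tag{B.1}$$

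*Proof.* Put $a:=r/\kappa$ and
$$\varphi(y):=\int_0^\infty e^{-\mu ys}s^{a-1}(1+s)^{\beta-a-1}\,ds .$$
This is the classical integral solution of Kummer's equation; compare [F2, §1]. Integrating the $s$-derivative of $e^{-\mu ys}s^a(1+s)^{\beta-a}$ gives $L\varphi=r\varphi$. Since $\beta<1$, we have $0<\varphi\le\varphi(0)<\infty$ and $|y\varphi'|\le\varphi(0)$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R>0$, put $u:=\chi(x-R)\varphi(y)$. Then $u(z)=\varphi(1)$ and $|f|\le C(1+y)1_{\{x\ge R\}}$, with $C$ independent of $R$. By Lemma 2.1 with a small $M_1>0$ and dominated convergence, we can fix $R$ so that
$$\mathbb E\int_0^\infty|\hat f(s)|\,ds<\varphi(1)/2 .$$

Take closed discs $B_n$ of radius less than $1/n$ whose centers form a dense subset of $(-\infty,R+2]\times\{0\}$. Let $\eta_n$ be the hitting time of $B_n$. By Lemma 2.2 (2), $\eta_n\to\infty$ almost surely as the radius of $B_n$ shrinks. We may therefore choose the radii so that
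$$\sum_n\mathbb E\,e^{-r\eta_n}<\frac{\varphi(1)}{2\varphi(0)} .$$

The set $\mathscr O:=\mathbb H\setminus\bigcup_nB_n$ is open, since the radii tend to zero. It contains $\{y\ge1\}$ and the open vertical ray above each point of $\bar{\mathbb H}\setminus\bigcup_nB_n$. Hence it is connected, and all such points lie in $\bar{\mathscr O}$. The set $\Gamma_0$ is non-empty and lies in $\{x\ge R+2\}$, so $u$ vanishes near it.

Almost surely $\sum_ne^{-r\eta_n}<\infty$, so $\inf_n\eta_n$ is attained. If it is finite, then at that time $Z$ lies on one of the circles $\partial B_n$, and by Lemma 2.2 (2) it does not lie on $\partial\mathbb H$. Thus $\nu_{\mathscr O}=\min_n\eta_n$, and the exit point lies in $\Gamma_1$. Finally,
$$\mathbb E\,\hat g(\nu_{\mathscr O})\le\varphi(0)\sum_n\mathbb E\,e^{-r\eta_n}<\varphi(1)/2,$$
which gives (B.1). ∎

This contradicts [FP, Theorem 1.5] as stated for arbitrary domains. The same $u$ solves the obstacle problem with $\psi=0$. It also solves both parabolic problems, where the terminal data add at most $\varphi(0)e^{-r(T-t)}$ to the right side of (B.1). Taking $T-t$ large in the parabolic case, we see that [FP, Theorems 1.13, 1.18 and 1.28] need a corner condition as well.
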